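\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Boxop}{Box}
\DeclareMathOperator{\pr}{pr}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
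\newcommand{\Gm}{\mathbb G_m}
\newcommand{\kk}{\Bbbk}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\bSigma}{\boldsymbol\Sigma}
\newcommand{\cbSigma}{\check{\boldsymbol\Sigma}}
\newcommand{\He}{H_{\mathrm{exp}}}
\newcommand{\Hl}{H_{\mathrm{lim}}}
\newcommand{\flim}{f_{\mathrm{lim}}}
\newcommand{\firr}{f_{\mathrm{irr}}}
\newcommand{\fvan}{f_{\mathrm{van}}}

\title[Mirror symmetry for non-convex Clarke pairs]
{Limit Irregular Hodge Numbers and\\
Mirror Symmetry for Non-Convex Clarke Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The orbifold irregular Hodge numbers of a Clarke mirror pair are
mirror to each other when both stacky fans are convex. Without
convexity this is false. We prove a mirror formula for all
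semiprojective simplicial Clarke pairs, with no condition on the
canonical class of either side. It compares limit irregular Hodge
numbers, which are defined by nearby cycles at the large complex
structure point and retain the critical values that stay bounded.
The mirror isomorphism can be chosen to carry the logarithm of
monodromy to a first Chern class.

For convex fans we recover the theorem of Harder--Lee. For concave
fans we obtain a duality of Hodge numbers of vanishing cycles. For
arbitrary projective toric resolutions of dual cones we obtain the
conjecture of Gross--Katzarkov--Ruddat near the limit point, with a
necessary correction to the Hodge filtration.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Clarke pairs and irregular Hodge numbers}

Fix dual lattices $M$ and $N$ of rank $d$. Simplicial stacky fans
$\bSigma$ in $M$ and $\cbSigma$ in $N$ form a \emph{Clarke pair}
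\cite{Clarke} when
\[
 \langle|\Sigma|,|\check\Sigma|\rangle\geq0 .
\]
Each fan defines a smooth toric Deligne--Mumford stack, and the ray
vectors of the other fan are the exponents of a potential on it.
This produces two Landau--Ginzburg models $(U_{\bSigma},w)$ and
$(U_{\cbSigma},\check w)$. The mirror constructions of
Batyrev--Borisov, Berglund--H\"ubsch--Krawitz and Givental are special
cases.

Let $\psi$ be the conewise linear function on $|\Sigma|$ with value
one on the ray vectors, and let $\check\psi$ be its counterpart on
$|\check\Sigma|$. Harder--Lee \cite[Theorem~5.16]{HL} proved that the
orbifold irregular Hodge numbers satisfy
\begin{equation}\label{eq:HL}
 \firr^{\lambda,\mu}(U_{\bSigma},w)
 =\firr^{d-\lambda,\mu}(U_{\cbSigma},\check w)
\end{equation}
if the fans are quasi-projective and the sets $\{\psi\leq1\}$ and
$\{\check\psi\leq1\}$ are convex. Wang \cite{WangStringy} extended the
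invariants and the formula to non-simplicial fans, again under the
convexity hypothesis.

\subsection{The non-convex problem}

Convexity forces both anticanonical classes to be nef. It excludes
most toric varieties, and it excludes the models attached to complete
intersections of general type. It also cannot simply be dropped. The
Hirzebruch surface $\mathbb F_3$ has cohomology of rank four, whereas
its mirror potential
\[
 y_1+y_2+t\,y_2^{-1}+t^4y_1^{-1}y_2^{-3}
\]
has five critical points. One of the five critical values has order
$t^{-1}$ as $t\to0$.

The principle that such critical points should be discarded is well
known for toric varieties without a potential; see \cite{FOOO,CCIT}.
For resolutions of dual cones, Gross--Katzarkov--Ruddat conjectured
that the Hodge numbers of the two models become mirror after each
potential is restricted to a suitable disc
\cite[Conjecture~0.2]{GKR}. They proved this for a class of
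hypersurfaces of nonnegative Kodaira dimension. Harder--Lee treat
certain non-convex examples differently, by passing to root stacks
that form a convex pair \cite[\S1.4]{HL}.

We keep the given pair and take a limit of the Hodge structure. Call a
fan \emph{semiprojective} if it has convex support and carries a
strictly convex conewise linear function. This places no condition on
$\psi$. Such a function $\omega$ on $\check\Sigma$ determines a family
\[
 w_t=\sum_b\xi_b\,t^{\omega(b)}y^b
\]
of potentials on $U_{\bSigma}$, which we call \emph{adapted}; see
Definition~\ref{def:adapted}. The direct images $w_{t*}\Q$ form a
family of complexes of mixed Hodge modules on the affine line. Their
nearby cycles at $t=0$ form another such complex, from which the
escaping critical values have disappeared. We write $\Hl$ for its
exponentially twisted cohomology, summed over the inertia sectors,
and $\flim^{\lambda,\mu}$ for its irregular Hodge numbers.

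\begin{theorem}[Mirror duality without convexity]\label{thm:main}
Let $(\bSigma,\cbSigma)$ be a Clarke pair of semiprojective simplicial
stacky fans, and let $w_t$ and $\check w_t$ be adapted families with
general coefficients.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item For all $\lambda,\mu\in\Q$,
\[
 \flim^{\lambda,\mu}(U_{\bSigma},w)
 =\flim^{d-\lambda,\mu}(U_{\cbSigma},\check w).
\]
These numbers depend only on the two stacky fans.
\item Suppose that the support function of $w_t$ is integral, and let
$\check L$ be the line bundle that it defines on $U_{\cbSigma}$. There
is an isomorphism
\[
 \Gr_F\Hl(U_{\bSigma},w)\cong\Gr_F\Hl(U_{\cbSigma},\check w)
\]
which takes bidegree $(\lambda,\mu)$ to $(d-\lambda,\mu)$ and carries
the logarithm of the monodromy around $t=0$ to cup product with
$c_1(\check L)$.
\end{enumerate}
\end{theorem}

At the two extremes the limit numbers are classical invariants. If
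$\check\psi$ is convex, they are the irregular Hodge numbers of $w$.
If $\check\psi$ is concave, they are the Hodge numbers of the
vanishing cohomology of $w$ at the value $0$
(Theorem~\ref{thm:extremes}). The two sides can be chosen
independently. Thus Theorem~\ref{thm:main} contains \eqref{eq:HL}, a
duality between irregular Hodge numbers and vanishing cycles, and a
duality between vanishing cycles on both sides. It also gives a mirror
formula for general complete intersections of globally generated
divisors in any smooth projective toric variety
(Corollary~\ref{cor:ci}).

For resolutions of dual cones, the limit numbers refine the Betti
numbers of the vanishing cycles over a disc. This proves the
Gross--Katzarkov--Ruddat conjecture for projective resolutions and
small $t$, provided that the sum of the local Hodge numbers is
replaced by the limit numbers (Corollary~\ref{cor:gkr}).
Example~\ref{ex:gkr} shows that the conjecture fails without a change
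of this kind.

We work with simplicial fans throughout. The isomorphism in
Theorem~\ref{thm:main}(ii) concerns associated graded complex vector
spaces and depends on choices.

\subsection{Outline of the proof}

Let $B$ be the set of exponents of $w_t$. The potential is a general
linear form $\ell$ composed with the monomial map
\[
 y\longmapsto\bigl(t^{\omega(b)}y^b\bigr)_{b\in B}\in\A^B .
\]
First, nearby cycles commute with $\ell_*$ up to constant complexes,
which have no twisted cohomology. The limit can therefore be taken on
$\A^B$. This step replaces a compactification by the Newton polytope,
and for that reason the proof needs no convexity.

Second, the limit complex on $\A^B$ is supported on the coordinate
strata indexed by $\check\Sigma$. These strata and the torus orbits of
$U_{\bSigma}$ give a spectral sequence indexed by the pairs of
orthogonal cones. Monodromy around the coordinate hyperplanes splits
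it into summands labelled by the Box elements of $\cbSigma$. Each
summand degenerates at $E_2$, because its rows have distinct Hodge
levels.

Third, the rows are complexes of exterior powers whose differentials
are contractions and projections. Interchanging the fans interchanges
these two kinds of maps. This last step is a version of the
combinatorial duality of Harder--Lee \cite[\S5]{HL}, which is related
to Borisov's double Koszul complex \cite{Borisov}. The new part is the
geometric comparison in the first two steps. It is in the spirit of
the tropical comparison theorem of \cite{IKMZ}, and does not use
\eqref{eq:HL}.

Monodromy and cup product are the connecting maps of two dual short
exact sequences of rows. The former is an analogue of the tropical
eigenwave \cite{MZ}. For weak Fano toric stacks without a potential, a
related equality of Jordan types, for the monodromy at infinity, is
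proved in \cite{WangMotivic}.

\subsection{Organization of the paper}

Section~\ref{sec:limit} defines the limit numbers, and
Section~\ref{sec:complexes} studies the combinatorial complexes.
Section~\ref{sec:nearby} computes the nearby cycles of the monomial
map. The two parts of Theorem~\ref{thm:main} are proved in
Sections~\ref{sec:ss} and~\ref{sec:monodromy}.
Section~\ref{sec:applications} contains the applications.

\section{Toric Landau--Ginzburg families and limit irregular Hodge
numbers}\label{sec:limit}

\subsection{Exponential cohomology}

Let $D(Z)$ be the bounded derived category of algebraic mixed Hodge
modules on a complex variety $Z$ \cite{Saito}. All functors are
derived. We use coefficients in a sufficiently large cyclotomic field
$\kk\subset\C$. Thus our modules carry an action of $\kk$, and in
complex realizations we keep the summand on which $\kk$ acts through
the given embedding. This changes none of the numbers below. Nearby
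cycles $\Psi_t$ include all eigenvalues and are normalized so that
$\Psi_t\kk=\kk$ for smooth $t$. The vanishing cycles $\phi_t$ are the
cone of the specialization map to $\Psi_t$.

Let $x$ be the coordinate on $\A^1$. For $\cM\in D(\A^1)$, let
$\He^k(\cM)$ be the de Rham cohomology of $\cM$ twisted by $e^x$, with
its irregular Hodge filtration $F$. For a function $w$ on a smooth
quasi-projective variety $V$, the space $\He^k(w_*\kk)$ is
$\mathbb H^k(V,(\Omega_V^\bullet,d+dw\wedge))$ with Yu's filtration
\cite{Yu,ESY}. Let $H^k_\infty(\cM)$ be the $k$-th cohomology of the
fibre of
\[
 R\Gamma(\A^1,\cM)\longrightarrow\Psi_{1/x}\cM .
\]
It carries the monodromy of a counterclockwise circle in the
$x$-plane. For a mixed Hodge structure $H$ with monodromy, put
\[
 h^\lambda(H):=\dim\Gr_F^{\lfloor\lambda\rfloor}H_{\exp(2\pi i\lambda)},
\]
where the subscript denotes a generalized eigenspace. We use three
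known results.

\begin{enumerate}[label=\textup{(E\arabic*)},leftmargin=*]
\item\label{E1}
The functor $\He^0$ is exact on mixed Hodge modules, takes morphisms
to strictly filtered maps, and kills constant modules. One has
$\He^k(\cM)=\He^0({}^p\cH^k\cM)$ and
$\dim\He^k(\cM)=\sum_{x_0\in\C}\dim H^{k-1}(\phi_{x-x_0}\cM)$. See
\cite[Theorem~1.3]{SY} and \cite[Appendix]{FSY}.

\item\label{E2}
One has $\dim\Gr_F^\lambda\He^k(\cM)=h^\lambda(H_\infty^k(\cM))$. This
is the stationary phase formula of \cite[\S3]{QZ}. It is stated there
for modules without global cohomology, and the general case follows
because both sides ignore constant modules.

\item\label{E3}
Let $b_1,\ldots,b_r$ be independent elements of a lattice $\Lambda$ of
rank $r$, and let $w=\sum\xi_iy^{b_i}$ with all $\xi_i\neq0$. The
twisted cohomology of $(\Spec\C[\Lambda],w)$ has a basis of the
logarithmic top forms with coefficients $y^n$, where
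$n=\sum q_ib_i\in\Lambda$ and $0\leq q_i<1$. This basis splits $F$,
and the form indexed by $n$ has level $r-\sum q_i$. See \cite{AS} and
\cite[\S4]{Yu}.
\end{enumerate}

\subsection{Limits of families}

\begin{definition}
Let $V$ be a variety with quotient singularities. For a regular
function $w$ on $V$, put
\begin{align*}
 \firr^{\lambda,\mu}(V,w)&:=\dim\Gr_F^\lambda\He^{\lambda+\mu}(w_*\kk),\\
 \fvan^{\lambda,\mu}(V,w)&:=
 h^\lambda\bigl(H^{\lambda+\mu-1}(\phi_xw_*\kk)\bigr).
\end{align*}
For an algebraic family $(w_t)_{t\in\Gm}$, let
$\mathbf w(v,t)=(w_t(v),t)$ and put
\[
 \Hl^k(V,w):=\He^k(\Psi_t\mathbf w_*\kk),
 \qquad
 \flim^{\lambda,\mu}(V,w):=\dim\Gr_F^\lambda\Hl^{\lambda+\mu}(V,w).
\]
All three numbers are zero unless $\lambda+\mu\in\Z$.
\end{definition}

Let $\cM\in D(\A^1\times\Gm)$. For small $t\neq0$, its cohomology
sheaves are locally constant away from finitely many Puiseux branches
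$x=x_i(t)$. We call these the \emph{singular values}, and we write
$\cM_t$ for the restriction to $\A^1\times\{t\}$. By generic base
change, $(\mathbf w_*\kk)_t=w_{t*}\kk$ for small $t\neq0$.

\begin{proposition}\label{prop:regimes}
Fix a sufficiently large $\rho>0$. For all sufficiently small
$t\neq0$, the following hold.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item
$\dim\He^k(\Psi_t\cM)=\sum_{|x_0|<\rho}\dim H^{k-1}(\phi_{x-x_0}\cM_t)$.
\item If all singular values are bounded as $t\to0$, then
\[
 \dim\Gr_F^\lambda\He^k(\Psi_t\cM)=\dim\Gr_F^\lambda\He^k(\cM_t).
\]
\item If all singular values other than $x=0$ are unbounded, then
\[
 \dim\Gr_F^\lambda\He^k(\Psi_t\cM)
 =h^\lambda\bigl(H^{k-1}(\phi_x\cM_t)\bigr).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $\rho$ greater than the absolute values of the finite limits of
the $x_i(t)$, and let $\Delta_\rho$ be the closed disc of radius
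$\rho$. The two sides of (i) are the dimensions of
$H^k(\Delta_\rho,\{\rho\})$ with coefficients in $\Psi_t\cM$ and in
$\cM_t$. They agree by proper base change, since no singular value
approaches the boundary circle.

For (ii) and (iii), the functors involved are exact up to shift. We
may therefore assume that $\cM$ is a single module and calculate
additively. We need a standard property of an admissible variation
$\cV$ on a product of two punctured discs with coordinates $(u,t)$.
The functor $\Psi_t$ commutes with the $!$- and $*$-extensions of
$\cV$ across $u=0$, and
\begin{equation}\label{eq:two-variables}
 h^\lambda(\Psi_u\Psi_t\cV)=h^\lambda(\Psi_u\cV_t)
\end{equation}
for the monodromy in $u$. Indeed, on a finite cover the Hodge bundles
of the weight-graded pieces extend to equivariant subbundles of the
canonical extension, whose fibres compute both sides
\cite{Schmid}, \cite[\S3]{Saito}. Likewise, $\Psi_t$ preserves the
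Hodge numbers of a variation in the single variable $t$.

In case (ii), this applies with $u=1/x$. Hence $\Psi_t$ commutes with
direct image along $\A^1$, and $R\Gamma(\A^1,\Psi_t\cM)$ has the Hodge
numbers of $R\Gamma(\A^1,\cM_t)$. Together with
\eqref{eq:two-variables} and \ref{E2}, this proves (ii).

In case (iii), the complex $\cM'=\Psi_t\cM$ is smooth on $\Gm$, so
$R\Gamma(\A^1,\cM')$ is its stalk at $0$. Its weight-graded pieces on
$\Gm$ have semisimple quasi-unipotent monodromy, and so become
constant on a finite cover. Thus $\Psi_{1/x}\cM'$ and $\Psi_x\cM'$ have
the same numbers $h^\lambda$. By \ref{E2}, the left side of (iii) is
$h^\lambda(H^{k-1}(\phi_x\Psi_t\cM))$. Near $(0,0)$, the class of $\cM$
is the sum of the class of a variation extended by zero across $x=0$
and a class supported on $x=0$. We conclude by
\eqref{eq:two-variables} for the first class and by the one-variable
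statement for the second.
\end{proof}

\subsection{Adapted toric families}

A simplicial stacky fan $\bSigma$ is a simplicial fan $\Sigma$ with a
chosen nonzero lattice vector on each ray. We write $c[1]$ for the
chosen vectors in a cone $c$, and $\Boxop(c)$ for the set of lattice
points $\sum_{a\in c[1]}q_aa$ with $0\leq q_a<1$. Let
$\Boxop(\bSigma)$ be the union of these sets. For $p\in\Boxop(\bSigma)$,
let $c(p)$ be the smallest cone containing $p$.

Write $O_c$ for the orbit of $c$ in the toric variety $X_\Sigma$, and
$V(c)$ for its closure. The inertia sector of $U_{\bSigma}$ indexed by
$p$ has coarse space $V(c(p))$ and age $\psi(p)$. For
$\star\in\{\mathrm{irr},\mathrm{van},\mathrm{lim}\}$ we define
\begin{equation}\label{eq:orbifold}
 f_\star^{\lambda,\mu}(U_{\bSigma},w):=
 \sum_{p\in\Boxop(\bSigma)}
 f_\star^{\lambda-\psi(p),\,\mu-\psi(p)}\bigl(V(c(p)),w\bigr).
\end{equation}
The space $\Hl(U_{\bSigma},w)$ is the corresponding direct sum.

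A conewise linear function on a fan is \emph{strictly convex} if the
cones are exactly the sets on which it agrees with one of its linear
minorants.

\begin{definition}[Adapted family]\label{def:adapted}
Let $(\bSigma,\cbSigma)$ be a Clarke pair with $\check\Sigma$
semiprojective. Let $B\subset(|\check\Sigma|\cap N)\setminus\{0\}$ be a
finite set containing the ray vectors. A function $\omega:B\to\Z$ is
\emph{adapted} if there is a strictly convex conewise linear function
$\bar\omega$ on $\check\Sigma$ such that $\omega=\bar\omega$ on the ray
vectors and $\omega>\bar\omega$ on the rest of $B$. We then call
\[
 w_t=\sum_{b\in B}\xi_b\,t^{\omega(b)}y^b,\qquad \xi_b\in\C^*,
\]
an \emph{adapted family} on $U_{\bSigma}$ with \emph{support function}
$\bar\omega$. The support function is \emph{integral} if it takes
integer values on lattice points.
\end{definition}

General coefficients are those in a dense Zariski-open subset of
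$(\C^*)^B$, which may depend on $\omega$. Adaptedness will be used
through the following consequence of the definition. For $S\subset B$,
the system
\begin{equation}\label{eq:system}
 \langle m,b\rangle+\omega(b)=0\quad(b\in S),
 \qquad
 \langle m,b\rangle+\omega(b)\geq0\quad(b\in B\setminus S)
\end{equation}
has a solution $m\in M_\R$ if and only if $S=\check c[1]$ for some
$\check c\in\check\Sigma$. In that case it has a solution for which all
the inequalities are strict.

\section{Complexes on the orthogonality fan}\label{sec:complexes}

For a Clarke pair, let $\Phi$ be the poset of pairs
$\eta=(c,\check c)\in\Sigma\times\check\Sigma$ with
$\langle c,\check c\rangle=0$. Put
\[
 \dim\eta:=\dim c+\dim\check c,
 \qquad
 W_\eta:=c^\perp/\Span\check c .
\]
The space $W_\eta$ has dimension $d-\dim\eta$. It is defined over
$\Q$, and we extend scalars as needed. There are two kinds of covering
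relations in $\Phi$. Adding a ray vector $a$ to $c$ replaces $W_\eta$
by the kernel of $a$. Adding a ray vector $b$ to $\check c$ replaces it
by its quotient by $b$. Accordingly, we have surjections
\[
 \iota_a:\textstyle\bigwedge^iW_\eta\to\bigwedge^{i-1}W_{\eta'},
 \qquad
 \pr_b:\bigwedge^iW_\eta\to\bigwedge^iW_{\eta'}
\]
given by contraction and projection.

\begin{definition}
For $\eta_0=(c_0,\check c_0)\in\Phi$ and $j\in\Z$, let $K_j(\eta_0)$ be
the complex with terms
\[
 K_j(\eta_0)^s:=
 \bigoplus_{\substack{\eta=(c,\check c)\succeq\eta_0\\
                      \dim\eta-\dim\eta_0=s}}
 {\textstyle\bigwedge^{\,j-\dim c+\dim c_0}}\,W_\eta .
\]
Order the ray vectors of $\cbSigma$. The components of the
differential leaving $(c,\check c)$ are the maps $\iota_a$ and
$(-1)^{\dim c+\#\{b'\in\check c[1]\,:\,b'<b\}}\pr_b$.
\end{definition}

The next lemma frees us from tracking signs and multiplicities.

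\begin{lemma}\label{lem:rigid}
Any complex obtained from $K_j(\eta_0)$ by multiplying the components
of its differential by nonzero scalars is isomorphic to $K_j(\eta_0)$
by a rescaling of the summands.
\end{lemma}

\begin{proof}
Since the components are surjective, the $\eta$ with nonzero summand
form an order ideal. On a square of covering relations in this ideal,
the two composite maps are nonzero. Both differentials square to zero,
so the products of the scalars along the two sides of the square
agree. The interval $[\eta_0,\eta]$ is Boolean, and any two of its
maximal chains are connected by such squares. Hence the product of the
scalars along a maximal chain depends only on $\eta$. Rescale the
summand at $\eta$ by this product.
\end{proof}

Write $\check K_j(\eta_0)$ for the complex attached to the pair
$(\cbSigma,\bSigma)$ and the element $(\check c_0,c_0)$.

\begin{proposition}\label{prop:duality}
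There is an isomorphism
$K_j(\eta_0)\cong\check K_{d-\dim\eta_0-j}(\eta_0)$.
\end{proposition}

\begin{proof}
The mirror space $\check c^\perp/\Span c$ is $W_\eta^*$. A choice of
volume form identifies $\bigwedge^iW_\eta$ with
$\bigwedge^{d-\dim\eta-i}W_\eta^*$. For $i=j-\dim c+\dim c_0$, the new
exponent is $(d-\dim\eta_0-j)-\dim\check c+\dim\check c_0$, as
required. Up to nonzero scalars, contraction with $a$ becomes
projection modulo $a$, and projection modulo $b$ becomes contraction
with $b$. Now apply Lemma~\ref{lem:rigid}.
\end{proof}

\section{Nearby cycles of the monomial map}\label{sec:nearby}

\subsection{General linear forms}

\begin{proposition}\label{prop:linear}
Let $\cG\in D(\A^r\times\Gm)$, and let $\ell$ be a general linear form
on $\A^r$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item The natural morphism
$\Psi_t(\ell\times\mathrm{id})_*\cG\to\ell_*\Psi_t\cG$ induces filtered
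isomorphisms on $\He^\bullet$.
\item For all but finitely many $t$, and for every $x_0\in\C$,
\[
 \phi_{x-x_0}\,\ell_*\cG_t
 \cong R\Gamma\bigl(\ell^{-1}(x_0),\phi_{\ell-x_0}\cG_t\bigr).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
The case $r=0$ is trivial. Let $k:\A^r\to\PP^r$ be the complement of
$H=\{z_0=0\}$, and put
\[
 P:=\{(z,x)\in\PP^r\times\A^1:\ell(z)=xz_0\},
\]
with projections $q:P\to\PP^r$ and $\bar\ell:P\to\A^1$. The map
$\bar\ell$ is a proper extension of $\ell$. The boundary
$P\setminus\A^r$ is $Z\times\A^1$, where $Z=H\cap\{\ell=0\}$. We use
the same letters for the products of these maps with the $t$-line. The
morphism in (i) comes from proper direct image by $\bar\ell$ and from
adjunction for the open set $\A^r\subset P$.

Choose an algebraic Whitney stratification of $\PP^r\times\A^1_t$
adapted to $\cG$, to $H\times\A^1_t$ and to $t=0$. By Bertini's
theorem, $Z\times\A^1_t$ is transverse in $H\times\A^1_t$ to the strata
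that lie there. At a boundary point $(z,x)$, the image of $dq$ is the
tangent space of the hyperplane $\{\ell=xz_0\}$, which meets $H$
transversally in $Z$. Hence $q$ is transverse to all strata.
Transverse pullback commutes with nearby cycles and with direct image
from an open union of strata \cite[\S4.3]{Schurmann}. On underlying
complexes, the morphism in (i) is therefore obtained by applying
$\bar\ell_*q^*$ to
\[
 \Psi_tk_*\cG\longrightarrow k_*\Psi_t\cG .
\]
The cone of this map is supported on $H$. Its pullback to $P$ is
supported on $Z\times\A^1$ and comes from $Z$, so its direct image is
constant. By \ref{E1}, this proves (i).

For all but finitely many $t$, the induced stratification of
$\PP^r\times\{t\}$ is Whitney and is transverse to $q$. The boundary
strata of its pullback are products with $\A^1$. Thus $\bar\ell$ is a
stratified submersion along the boundary and has no vanishing cycles
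there. Proper direct image gives (ii).
\end{proof}

\subsection{Restriction to coordinate strata}

From here to the end of Section~\ref{sec:ss}, we fix an adapted family
$w_t$. The simplicial fan $\Sigma$ need not be semiprojective. Put
\[
 g:X_\Sigma\times\Gm\longrightarrow\A^B\times\Gm,
 \qquad
 g(y,t)=\bigl((t^{\omega(b)}y^b)_{b\in B},\,t\bigr),
\]
and $\ell=\sum\xi_bz_b$. Then $\mathbf w=(\ell\times\mathrm{id})\circ g$.
For $c\in\Sigma$, let $g_c$ be the restriction of $g$ to
$O_c\times\Gm$, and put
\[
 \cF_c:=\Psi_t\,g_{c*}\kk\in D(\A^B).
\]
For $S\subset B$, let $j_S:\Gm^S\to\A^B$ be the stratum on which
exactly the coordinates in $S$ are nonzero. If $S=\check c[1]$ and
$n=\sum q_bb\in\Boxop(\check c)$, let $\cL_n$ be the rank-one
variation of type $(0,0)$ on $\Gm^S$ whose connection is generated by
$\prod z_b^{q_b}$.

\begin{lemma}\label{lem:strata}
The complex $j_S^*\cF_c$ vanishes unless $S=\check c[1]$ with
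$\eta=(c,\check c)\in\Phi$. In that case its cohomology sheaves are the
variations
\begin{equation}\label{eq:stalk}
 \cH^i(j_S^*\cF_c)\cong
 {\textstyle\bigwedge^i}W_\eta(-i)\otimes
 \bigoplus_{n\in\Boxop(\check c)}\cL_n .
\end{equation}
These identifications have the following properties along the covering
relations of $\Phi$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item Suppose that $b$ is added to $\check c$. On
$R=\Gm^S\times\A^{\{b\}}\subset\A^B$ there is a morphism
$j_S^*\cF_c\boxtimes\kk\to\cF_c|_R$ which is the identity along
$z_b=0$. Along $z_b\neq0$, it acts on the summand of \eqref{eq:stalk}
indexed by $n$ as a nonzero multiple of $\pr_b$.
\item Suppose that $a$ is added to $c$, giving $c'$. The residue
morphism $\cF_c\to\cF_{c'}(-1)[-1]$ acts on each summand of
\eqref{eq:stalk} as a nonzero multiple of $\iota_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $B_c=B\cap c^\perp$. The monomials outside $B_c$ vanish on $O_c$,
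so we may assume $S\subset B_c$. Fix $z\in\Gm^S$. The stalk cohomology
of $\cF_c$ at $z$ is the direct limit of the cohomology of the sets
\[
 \Omega=\bigl\{(y,\tau)\in O_c\times\C:
 \operatorname{Re}\tau<-\varrho,\ \
 |e^{\tau\omega(b)}y^b-z_b|<\varepsilon\ \text{for }b\in B_c\bigr\},
\]
where $\varepsilon\to0$ and $\varrho$ is large in terms of
$\varepsilon$. Write $v=-\log|y|\in M_\R/\Span c$.

Suppose that $\Omega$ is nonempty for all $\varrho$. The points
$-v/\operatorname{Re}\tau$ satisfy the conditions of \eqref{eq:system}
indexed by $B_c$ up to an error tending to zero. The right-hand sides
for which a linear system is solvable form a closed set, so those
conditions have an exact solution. Adding a large interior vector of
$c$ gives a solution of the full system. Hence $S=\check c[1]$ for a
cone $\check c$, which is orthogonal to $c$.

Now let $S$ be of this form. Define $\Omega_S\supset\Omega$ by imposing
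the inequalities only for $b\in S$. The coordinates $\arg y$, $\tau$
and $(\langle v,b\rangle)_{b\in S}$ exhibit $\Omega_S$ as a real affine
bundle. The remaining inequalities are linear in $v$, so they cut out
an open convex set in each fibre. These sets are all nonempty for
large $\varrho$. To see this, take
$v=-(\operatorname{Re}\tau)m+v_0$, where $m$ is a strict solution of
\eqref{eq:system} and $v_0$ is bounded. Thus
\begin{equation}\label{eq:homotopy}
 \Omega\hookrightarrow\Omega_S\quad\text{is a homotopy equivalence.}
\end{equation}

Let $g^S:O_c\times\Gm\to\Gm^S\times\Gm$ be the projection of $g_c$, and
put $\cK=\Psi_tg^S_*\kk$. On the open set $\Gm^S\times\A^{B\setminus S}$,
adjunction gives a morphism of Hodge complexes
\[
 \gamma:\cK\boxtimes\kk\longrightarrow\cF_c .
\]
By \eqref{eq:homotopy}, it is an isomorphism along the stratum
$\Gm^S$. The map $g^S$ is a surjective homomorphism of tori, hence a
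split projection followed by an isogeny. A fibre $E$ of $g^S$ is a
disjoint union of translates of a torus with first cohomology
$W_\eta(-1)$. The isogeny contributes a variation of type $(0,0)$ with
finite monodromy, whose characters on $\Gm^S$ are indexed by
$(N\cap\Span\check c)/\Z S\cong\Boxop(\check c)$. This proves
\eqref{eq:stalk}. The identification is the cup product of $H^0(E)$
with classes restricted from $O_c$.

The morphism in (i) is the restriction of $\gamma$. Along $z_b\neq0$
it restricts cohomology from $E$ to a level set of $y^b$ in $E$. This
level set meets every component of $E$, because
$b\notin\Span\check c$. The map is therefore $\pr_b$ tensored with an
injection of local systems. The $\cL_n$ have distinct monodromies, so
the injection preserves their labels.

For (ii), we have $O_c\cup O_{c'}\cong O_{c'}\times\A^1$, and the
monomials in $S$ are pulled back from $O_{c'}$. The adjunction defining
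$\gamma$ is natural for complexes on this union. Hence the map in (ii)
is computed by the residue from $E=E'\times\Gm$ to $E'$, where $E'$ is
the corresponding fibre in $O_{c'}$. This residue is a nonzero
multiple of $\iota_a$.
\end{proof}

\section{The spectral sequence and the mirror formula}\label{sec:ss}

\subsection{Twisted cohomology of the strata}

For $\cK\in D(\Gm^S)$, put
\[
 \Theta^k(\cK):=\He^k(\ell_*j_{S!}\cK).
\]
This is the de Rham cohomology of $j_{S!}\cK$ twisted by $e^\ell$. In
one variable, a rank-one local system extended by zero has
one-dimensional twisted cohomology, in degree one. By the K\"unneth
formula, $\Theta^\bullet(\cL_n)$ is a line in degree $|S|$. Thus, for
the complexes in Lemma~\ref{lem:strata},
\begin{equation}\label{eq:theta}
 \Theta^{|S|+i}(\cK)=\Theta^{|S|}(\cH^i\cK)
\end{equation}
naturally in $\cK$.

If $b\notin S$, the extension by zero of
$\cK\boxtimes\kk_{\A^{\{b\}}}$ has no twisted cohomology, since
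$\xi_b\neq0$. The connecting map for the divisor $z_b=0$ is then a
filtered isomorphism
\begin{equation}\label{eq:suspension}
 \Theta^k(\cK)\xrightarrow{\ \sim\ }
 \Theta^{k+1}(\cK\boxtimes\kk_{\Gm}).
\end{equation}

\begin{lemma}\label{lem:level}
For $n\in\Boxop(\check c)$, the line $\Theta^{\dim\check c}(\cL_n)$ has
Hodge level $\dim\check c(n)-\check\psi(n)$.
\end{lemma}

\begin{proof}
By \eqref{eq:suspension}, we may assume $\check c=\check c(n)$. All the
local monodromies of $\cL_n$ are then nontrivial, so
$j_{S!}\cL_n=j_{S*}\cL_n$. The line is therefore the summand indexed by
$n$ in \ref{E3}, for the lattice $N\cap\Span\check c$.
\end{proof}

\subsection{The comparison theorem}

For Box elements $p$ and $n$ of the two fans, nonnegativity of the
pairing shows that $\langle p,n\rangle=0$ if and only if
$\eta(p,n):=(c(p),\check c(n))$ belongs to $\Phi$.

\begin{theorem}\label{thm:comparison}
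For general coefficients there is an isomorphism
\begin{equation}\label{eq:comparison}
 \Gr_F\Hl(U_{\bSigma},w)\cong
 \bigoplus_{\substack{p\in\Boxop(\bSigma),\ n\in\Boxop(\cbSigma)\\
                      \langle p,n\rangle=0}}\
 \bigoplus_{j,s}H^s\bigl(K_j(\eta(p,n))\bigr),
\end{equation}
where the displayed summand has bidegree
\begin{equation}\label{eq:bidegree}
 \lambda=j+\dim\check c(n)+\psi(p)-\check\psi(n),
 \qquad
 \mu=s+\psi(p)+\check\psi(n).
\end{equation}
\end{theorem}

\begin{proof}
Fix $p$, and put $c_0=c(p)$ and $V=V(c_0)$. Let
$\cF=\Psi_tg_*\kk_{V\times\Gm}$. By Proposition~\ref{prop:linear},
\[
 \Hl^k(V,w)\cong\He^k(\ell_*\cF)
\]
as filtered spaces.

\emph{The filtration.}
Filter $\kk_V$ by local cohomology along the unions of orbits of
codimension at least $0,1,2,\ldots$. Since $V$ has quotient
singularities, its constant complex is dualizing up to shift and
twist. Hence $\cF$ acquires a finite decreasing filtration whose
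graded pieces are the sums of the complexes
\[
 \cF_c(-e)[-2e],\qquad c\succeq c_0,\quad e=\dim c-\dim c_0 .
\]
The connecting maps are the residues for the covering relations
$c\prec c'$.

Every complex on $\A^B$ also has the decreasing filtration by its
extensions by zero from the open sets on which at least
$0,1,2,\ldots$ coordinates are nonzero. The graded pieces are given by
the functors $j_{S!}j_S^*$. This filtration is functorial on the
derived $\infty$-category of mixed Hodge modules, because it is built
from exact restriction functors and their left adjoints. Apply it to
the orbit filtration and take the total filtration $G$. Then
\[
 \Gr_G^\sigma\cF=\bigoplus_{e+|S|=\sigma}j_{S!}j_S^*\cF_c(-e)[-2e],
\]
and the connecting map of $G$ is the signed sum of the two connecting
maps. By Lemma~\ref{lem:strata}, only pairs $(c,\check c)\in\Phi$
contribute.

\emph{Splitting by Box elements.}
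Extend the coordinates $q_b$ of $n\in\Boxop(\cbSigma)$ by zero to all
$b\in B$. Distinct Box elements give distinct points of $(\Q/\Z)^B$.
We claim that, for $n\neq n'$,
\begin{equation}\label{eq:orthogonal}
 \operatorname{Hom}^\bullet(j_{S!}\cL_n,\,j_{S'!}\cL_{n'})=0 .
\end{equation}
Both objects are external products over $B$. Choose $b$ with
$q_b\neq q'_b$. In this variable, one of the two factors has
nontrivial monodromy, so its $!$- and $*$-extensions agree. Morphisms
in either direction can then be computed on $\Gm$. There the other
factor is zero or has a different monodromy. The K\"unneth formula
gives the vanishing for the underlying complexes. It follows for Hodge
modules, since their morphism groups are the absolute Hodge cohomology
of the underlying complexes of morphisms.

By \eqref{eq:orthogonal}, the complex $\cF$ and its filtration split as
a direct sum of parts $\cF^{(n)}$, where $\cF^{(n)}$ is built from the
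$j_{S!}\cL_n$. This part vanishes unless $\langle p,n\rangle=0$. Fix
such an $n$ and put $\eta_0=\eta(p,n)$.

\emph{The first page.}
Consider the spectral sequence of $G$ converging to
$\He^\bullet(\ell_*\cF^{(n)})$. By \eqref{eq:stalk}, \eqref{eq:theta}
and Lemma~\ref{lem:level}, each $\eta=(c,\check c)\succeq\eta_0$
contributes the spaces $\bigwedge^iW_\eta$. Put $j=i+e$ and
$s=\dim\eta-\dim\eta_0$. The cohomological degree and the Hodge level
of this contribution are
\begin{equation}\label{eq:degrees}
 2e+i+\dim\check c=j+s+\dim\check c(n),
 \qquad
 j+\dim\check c(n)-\check\psi(n).
\end{equation}
The components of $d_1$ that enlarge $c$ are nonzero multiples of
$\iota_a$, by Lemma~\ref{lem:strata}(ii). A component that enlarges
$\check c$ is the connecting map for the divisor $z_b=0$ in the set $R$
of Lemma~\ref{lem:strata}(i). By naturality, it is the isomorphism
\eqref{eq:suspension} followed by the map described there. It is thus a
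nonzero multiple of $\pr_b$. Lemma~\ref{lem:rigid} identifies the
$j$-th row of the first page with $K_j(\eta_0)$.

\emph{Degeneration.}
The spectral sequence comes from one in mixed Hodge modules on $\A^1$,
and $\Gr_F^\lambda\He^0$ is exact by \ref{E1}. By \eqref{eq:degrees},
this functor kills every row but at most one. Hence the graded pieces
of the abutment are the cohomology groups of the rows. Adding the age
shifts in \eqref{eq:orbifold} gives \eqref{eq:bidegree}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
The right side of \eqref{eq:comparison} depends only on the stacky
fans. Proposition~\ref{prop:duality} matches its summand $(p,n,j,s)$
with the mirror summand $(n,p,j',s)$, where
$j'=d-\dim c(p)-\dim\check c(n)-j$. By \eqref{eq:bidegree}, the mirror
summand has the same $\mu$, and its first degree is
\[
 j'+\dim c(p)+\check\psi(n)-\psi(p)=d-\lambda . \qedhere
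\]
\end{proof}

\section{Monodromy and divisor classes}\label{sec:monodromy}

Assume that $\bar\omega$ is integral. Fix orthogonal Box elements $p$
and $n$, and abbreviate $K_j=K_j(\eta(p,n))$ and
$d_0=d-\dim\eta(p,n)$. Put
\[
 \widetilde W_\eta:=
 (c^\perp\oplus\C)\big/\Span\{(b,\omega(b)):b\in\check c[1]\}.
\]
This is an extension of $W_\eta$ by a line. Replacing $W_\eta$ by
$\widetilde W_\eta$ in Section~\ref{sec:complexes} gives complexes
$\widetilde K_j$ and short exact sequences
\begin{equation}\label{eq:sesN}
 0\longrightarrow K_{j-1}\longrightarrow\widetilde K_j
 \longrightarrow K_j\longrightarrow0 .
\end{equation}
On the mirror side, the dual spaces $\widetilde W_\eta^*$ give
complexes $\widetilde K'_j$ and sequences
\begin{equation}\label{eq:sesL}
 0\longrightarrow\check K_{d_0-j+1}\longrightarrow
 \widetilde K'_{d_0-j+1}\longrightarrow\check K_{d_0-j}
 \longrightarrow0 .
\end{equation}
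Their first and last maps are induced by the exact sequence
$0\to W_\eta^*\to\widetilde W_\eta^*\to\C\to0$.

\begin{lemma}\label{lem:ses}
Suppose that the components of all the differentials and maps in
\eqref{eq:sesN} or \eqref{eq:sesL} are multiplied by nonzero scalars,
and that the result is a short exact sequence of complexes. Under the
identifications of Lemma~\ref{lem:rigid}, its connecting map is a
nonzero multiple of the original one. In particular,
Proposition~\ref{prop:duality} identifies the connecting maps of
\eqref{eq:sesN} and \eqref{eq:sesL} up to a nonzero scalar.
\end{lemma}

\begin{proof}
Normalize the three differentials as in Lemma~\ref{lem:rigid}. Either
chain map then has components $u_\eta f_\eta$, where $f$ is the
original map. If $f_{\eta'}\neq0$ and $\eta'$ covers $\eta$,
surjectivity of the differential component gives $f_\eta\neq0$ and
$u_\eta=u_{\eta'}$. So the chain map is a scalar multiple of $f$. This
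proves the first assertion. As in Proposition~\ref{prop:duality},
volume forms turn \eqref{eq:sesN} into a rescaling of \eqref{eq:sesL},
which proves the second.
\end{proof}

We shall use an elementary fact about a short exact sequence of
finitely filtered complexes that remains short exact on the first
pages. Its connecting map raises the filtration by one and is induced
by the connecting map on the second pages. Indeed, a cocycle in
$G^\sigma$ has a lift in $G^\sigma$ whose differential lies in
$G^{\sigma+1}$, and this differential represents both images.

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
Let $T$ be the monodromy around $t=0$, and let $i_0$ and $j_0$ be the
inclusions of $t=0$ and $t\neq0$. On underlying complexes there is a
functorial triangle
\[
 \Psi_t[-1]\longrightarrow i_0^*j_{0*}\longrightarrow\Psi_t
 \xrightarrow{\ T-1\ }\Psi_t .
\]
Apply it to $g_*\kk$ and use the filtration $G$. The proof of
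Lemma~\ref{lem:strata} also computes the middle term, with $t$ ranging
over a punctured disc instead of its universal cover. The fibre $E$ is
replaced by the fibre of $O_c\times\Gm\to\Gm^S$. By integrality there
is an $m\in M$ with $\langle m,b\rangle=-\omega(b)$ on $S$, and
translation by $t^m$ identifies this fibre with $E\times\Gm$. The first
cohomology of each component is $\widetilde W_\eta$. It follows that
$T$ acts trivially on the first page, and that the first pages of the
triangle form a rescaling of \eqref{eq:sesN}.

Thus $T$ is unipotent. On $\Gr_G$, both $T-1$ and $\log T$ are given by
a nonzero multiple of the connecting map of \eqref{eq:sesN}. On the
part indexed by $n$, in a fixed cohomological degree, the pieces
$\Gr_G^\sigma$ have distinct Hodge levels $\lambda$. Each is identified
with $\Gr_F^\lambda$ through $F^\lambda\cap G^\sigma$. Since $\log T$
maps this space into $F^{\lambda-1}\cap G^{\sigma+1}$, the same
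description holds on $\Gr_F$.

On the mirror side, let $\pi:\widetilde X\to X_{\check\Sigma}$ be the
$\Gm$-bundle associated with $\check L$. It is toric, and its fan is
the graph of $\bar\omega$ in $N\oplus\Z$. This fan is simplicial and
pairs nonnegatively with $\Sigma\times\{0\}$. Sections~\ref{sec:nearby}
and~\ref{sec:ss} therefore apply to $\pi^*\check w_t$, and the spaces
attached to its orthogonal pairs are the $\widetilde W_\eta^*$.
Restrict the Gysin triangle
\[
 \kk\longrightarrow\pi_*\kk\longrightarrow\kk(-1)[-1]
 \xrightarrow{\ c_1(\check L)\ }\kk[1]
\]
to $V(\check c(n))$. The bundle is trivial over each orbit. Hence, on
the part indexed by $p$, the first pages form a rescaling of
\eqref{eq:sesL}. As above, $c_1(\check L)$ acts on $\Gr_F$ by a nonzero
multiple of its connecting map.

By Lemma~\ref{lem:ses}, the isomorphism constructed in the proof of (i)
intertwines the two operators up to a nonzero scalar on each summand.
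The operator $\log T$ sends the summand $(p,n,j,s)$ to
$(p,n,j-1,s+1)$. Rescaling the summands successively in $j$ removes
these scalars.
\end{proof}

\section{Irregular Hodge numbers, vanishing cycles, and dual cones}
\label{sec:applications}

\subsection{Convex and concave fans}

\begin{theorem}\label{thm:extremes}
Let $w_t$ be an adapted family with exponent set $B$ and general
coefficients. Let $w_1$ be a general Laurent polynomial with exponent
set $B$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item If $\check\psi$ is convex and $\check\psi\leq1$ on $B$, then
$\flim^{\lambda,\mu}(U_{\bSigma},w)=\firr^{\lambda,\mu}(U_{\bSigma},w_1)$.
\item If $\check\psi$ is concave and $\check\psi\geq1$ on $B$, then
$\flim^{\lambda,\mu}(U_{\bSigma},w)=\fvan^{\lambda,\mu}(U_{\bSigma},w_1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\kappa$ be a positive integer in case (i) and a negative integer
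in case (ii). Then $\bar\omega+\kappa\check\psi$ is strictly convex,
and $\kappa\check\psi\leq\kappa$ on $B$. So $\omega+\kappa$ is adapted,
and the corresponding family is $t^\kappa w_t$. Choose very general
coefficients, so that Theorem~\ref{thm:comparison} applies for every
such $\kappa$. The limit numbers are then independent of $\kappa$.

Multiplying the family by $t^\kappa$ multiplies its singular values by
$t^\kappa$. For $\kappa\gg0$ they are all bounded. For $\kappa\ll0$ the
nonzero ones are all unbounded. Proposition~\ref{prop:regimes} gives
the two equalities for the potential $t^\kappa w_t$ with $t$ small, and
hence for $w_t$. Finally, $\firr$ and $\fvan$ are constant on a dense
Zariski-open set of coefficients. Indeed, the mixed Hodge structures
in \ref{E2} and in the definition of $\fvan$ form variations over such
a set. Our potentials $w_t$ belong to it for small $t\neq0$.
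\end{proof}

\begin{corollary}\label{cor:classical}
Let $(\bSigma,\cbSigma)$ be a semiprojective simplicial Clarke pair,
and let $w$ and $\check w$ be general potentials supported on the ray
vectors. Then
\begin{align*}
 \firr^{\lambda,\mu}(U_{\bSigma},w)
 &=\firr^{d-\lambda,\mu}(U_{\cbSigma},\check w)
 &&\text{if $\psi$ and $\check\psi$ are convex},\\
 \firr^{\lambda,\mu}(U_{\bSigma},w)
 &=\fvan^{d-\lambda,\mu}(U_{\cbSigma},\check w)
 &&\text{if $\psi$ is concave and $\check\psi$ is convex},\\
 \fvan^{\lambda,\mu}(U_{\bSigma},w)
 &=\fvan^{d-\lambda,\mu}(U_{\cbSigma},\check w)
 &&\text{if $\psi$ and $\check\psi$ are concave}.
\end{align*}
\end{corollary}

\begin{proof}
Combine Theorems~\ref{thm:main} and~\ref{thm:extremes}.
\end{proof}

The first line is the Harder--Lee formula, with the irregular Hodge
numbers of a sector computed from Hodge modules on its coarse space.

\subsection{Dual cones}

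Suppose that $|\Sigma|$ and $|\check\Sigma|$ are dual cones. The toric
criterion for properness shows that $g$ is proper. By
Proposition~\ref{prop:linear}(ii), for general coefficients and small
$t\neq0$,
\begin{equation}\label{eq:no-infinity}
 \phi_{x-x_0}\,w_{t*}\kk\cong
 R\Gamma\bigl(w_t^{-1}(x_0),\phi_{w_t-x_0}\kk\bigr)
\end{equation}
on every sector and for every $x_0$. In particular, $\fvan$ is then
computed by the usual sheaf of vanishing cycles on the zero fibre.

\begin{corollary}\label{cor:gkr}
Let $\Sigma$ and $\check\Sigma$ be projective unimodular subdivisions
of dual cones, with primitive ray vectors. Let $w_t$ and $\check w_t$
be adapted families with general coefficients. The limit numbers are
integrally graded and satisfy
\[
 \flim^{p,q}(X_\Sigma,w)=\flim^{d-p,q}(X_{\check\Sigma},\check w).
\]
For $\rho\gg0$ and then $0<|t|\ll1$,
\[
 \sum_{p+q=k}\flim^{p,q}(X_\Sigma,w)
 =\sum_{|x_0|<\rho}\dim H^{k-1}\bigl(w_t^{-1}(x_0),\phi_{w_t-x_0}\C\bigr),
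\]
and likewise for the mirror.
\end{corollary}

\begin{proof}
There are no nonzero Box elements, so the degrees in
\eqref{eq:bidegree} are integers. Apply Theorem~\ref{thm:main},
Proposition~\ref{prop:regimes}(i) and \eqref{eq:no-infinity}.
\end{proof}

No compactness of the critical loci is assumed. In
\cite[Conjecture~0.2]{GKR}, the groups on the right are graded by their
individual Hodge filtrations. The following pair, which appears in
\cite[Remark~0.3]{GKR}, shows that this grading has to be changed.

\begin{example}\label{ex:gkr}
On the blow-up of $\A^3$ at the origin, the critical locus of
$y_1+y_2+y_3$ is a copy of $\PP^1$ in the zero fibre. Its Hodge numbers
are one in bidegrees $(1,1)$ and $(2,2)$. The mirror is $\A^3$ with
potential
\[
 y_1+y_2+y_3+t^{-1}y_1y_2y_3 .
\]
It has two critical points, both nondegenerate. Their vanishing cycles
have the same Hodge type, so no sum of their contributions gives the
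required bidegrees $(2,1)$ and $(1,2)$. The two critical values
$\pm2\sqrt{-t}$ merge at $t=0$, and the limit has these two bidegrees
by Corollary~\ref{cor:gkr}.
\end{example}

\subsection{Complete intersections}

Let $Y$ be a smooth projective toric variety of dimension $e+r$, and
let $L_1,\ldots,L_r$ be globally generated line bundles on it. Let $Z$
be the zero locus of general sections $s_1,\ldots,s_r$. The total space
$U$ of $\bigoplus L_i^{-1}$ has a semiprojective fan $\Sigma$ and
carries the potential $w=\sum u_is_i$, where the $u_i$ are the fibre
coordinates. The exponents of $w$ lie on an affine hyperplane and span
the cone dual to $|\Sigma|$. Let $\cbSigma$ be the fan over any regular
triangulation of this set of exponents. Let $\check w_t$ be a general
adapted family on $U_{\cbSigma}$ supported on the ray vectors of
$\Sigma$.

\begin{corollary}\label{cor:ci}
With no assumption on the canonical class of $Z$,
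\[
 h^{p,q}(Z)=\flim^{e-p+r,\,q+r}(U_{\cbSigma},\check w),
\]
and all the other limit numbers vanish. If $K_Y+\sum L_i$ is nef, the
right side is the corresponding orbifold Hodge number of the sheaf of
vanishing cycles on the zero fibre of a general mirror potential.
\end{corollary}

\begin{proof}
A nonzero fibre of $w$ is an affine bundle over $Y\setminus Z$, and
scaling trivializes the family of these fibres. Hence
\[
 H^k_\infty(w_*\kk)=H^k(Y,Y\setminus Z)=H^{k-2r}(Z)(-r),
\]
with trivial monodromy. By \ref{E2}, we have
$h^{p,q}(Z)=\firr^{p+r,q+r}(U,w)$. The function $\check\psi$ is linear
and equals one on all exponents of $w$. So
Theorem~\ref{thm:extremes}(i) and Theorem~\ref{thm:main}, with
$d=e+2r$, give the formula. The canonical class of $U$ is the pullback
of $K_Y+\sum L_i$. If it is nef, then $\psi$ is concave, and the last
assertion follows from Theorem~\ref{thm:extremes}(ii) and
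\eqref{eq:no-infinity}.
\end{proof}

\begin{thebibliography}{FOOO10}

\bibitem[AS97]{AS}
A.~Adolphson and S.~Sperber,
\emph{On twisted de Rham cohomology},
Nagoya Math. J. \textbf{146} (1997), 55--81.

\bibitem[Bor14]{Borisov}
L.~Borisov,
\emph{On stringy cohomology spaces},
Duke Math. J. \textbf{163} (2014), 1105--1126.

\bibitem[Cla16]{Clarke}
P.~Clarke,
\emph{Dual fans and mirror symmetry},
Adv. Math. \textbf{301} (2016), 902--933.

\bibitem[CCIT20]{CCIT}
T.~Coates, A.~Corti, H.~Iritani, and H.-H.~Tseng,
\emph{Hodge-theoretic mirror symmetry for toric stacks},
J. Differential Geom. \textbf{114} (2020), 41--115.

\bibitem[ESY17]{ESY}
H.~Esnault, C.~Sabbah, and J.-D.~Yu,
\emph{$E_1$-degeneration of the irregular Hodge filtration},
J. Reine Angew. Math. \textbf{729} (2017), 171--227.

\bibitem[FSY22]{FSY}
J.~Fres\'an, C.~Sabbah, and J.-D.~Yu,
\emph{Hodge theory of Kloosterman connections},
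Duke Math. J. \textbf{171} (2022), 1649--1747.

\bibitem[FOOO10]{FOOO}
K.~Fukaya, Y.-G.~Oh, H.~Ohta, and K.~Ono,
\emph{Lagrangian Floer theory on compact toric manifolds, I},
Duke Math. J. \textbf{151} (2010), 23--175.

\bibitem[GKR17]{GKR}
M.~Gross, L.~Katzarkov, and H.~Ruddat,
\emph{Towards mirror symmetry for varieties of general type},
Adv. Math. \textbf{308} (2017), 208--275; numbering as in
arXiv:1202.4042.

\bibitem[HL24]{HL}
A.~Harder and S.~Lee,
\emph{Irregular Hodge numbers of stacky Clarke mirror pairs},
2024, arXiv:2408.09016.

\bibitem[IKMZ19]{IKMZ}
I.~Itenberg, L.~Katzarkov, G.~Mikhalkin, and I.~Zharkov,
\emph{Tropical homology},
Math. Ann. \textbf{374} (2019), 963--1006.

\bibitem[MZ14]{MZ}
G.~Mikhalkin and I.~Zharkov,
\emph{Tropical eigenwave and intermediate Jacobians},
in \emph{Homological mirror symmetry and tropical geometry},
Springer, 2014, 309--349.

\bibitem[QZ26]{QZ}
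Y.~Qin and D.~Zhang,
\emph{Classical and irregular Hodge numbers},
2026, arXiv:2603.06040.

\bibitem[SY15]{SY}
C.~Sabbah and J.-D.~Yu,
\emph{On the irregular Hodge filtration of exponentially twisted mixed
Hodge modules},
Forum Math. Sigma \textbf{3} (2015), Paper No.~e9.

\bibitem[Sai90]{Saito}
M.~Saito,
\emph{Mixed Hodge modules},
Publ. Res. Inst. Math. Sci. \textbf{26} (1990), 221--333.

\bibitem[Sch73]{Schmid}
W.~Schmid,
\emph{Variation of Hodge structure: the singularities of the period
mapping},
Invent. Math. \textbf{22} (1973), 211--319.

\bibitem[Sch03]{Schurmann}
J.~Sch\"urmann,
\emph{Topology of singular spaces and constructible sheaves},
Monografie Matematyczne, vol.~63, Birkh\"auser, 2003.

\bibitem[Wan26a]{WangStringy}
H.~Wang,
\emph{Stringy irregular Hodge numbers for non-simplicial toric
Landau--Ginzburg data},
2026, arXiv:2609.29579.

\bibitem[Wan26b]{WangMotivic}
H.~Wang,
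\emph{Motivic vanishing cycles at infinity and toric Landau--Ginzburg
mirror symmetry},
2026, arXiv:2610.00289.

\bibitem[Yu14]{Yu}
J.-D.~Yu,
\emph{Irregular Hodge filtration on twisted de Rham cohomology},
Manuscripta Math. \textbf{144} (2014), 99--133.

\end{thebibliography}

\end{document}
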